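\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Neutrino mass and the square of mirror parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exact mirror parity can act on neutrinos in two inequivalent ways,
according to the sign of its square. One sign gives the familiar maximally
mixed Majorana pairs. We show that with the other sign the most general
three-generation mirror seesaw, all Majorana terms included, yields exactly
three ultralight Dirac neutrinos. No lepton number is needed, and no loop or
Planck-scale operator that respects the parity can split them. Neutrinoless
double beta decay is nevertheless allowed. If $B-L$ is gauged, the vacuum
chooses between the two parities through the sign of one quartic coupling.
\vspace*{5mm}
\newline PACS number(s): 14.60.St, 14.60.Pq, 11.30.Er, 23.40.$-$s
\end{abstract}

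Two successive space inversions bring every point back to its place, but they
may change the sign of a spinor. The intrinsic parity of a fermion can
therefore be either real or imaginary, and it has long been known that a
Majorana particle needs an imaginary one \cite{Racah,Pin}. In the standard
model this remark has no force, because neither {\bf P} nor {\bf CP} is a
symmetry.

Things are different if there is a mirror world \cite{LY,KOP,FLV}. Each
particle then has a twin of opposite handedness, and the product {\bf MP} of
space inversion with the exchange of the twins can be conserved exactly. The
sign of $({\bf MP})^2$ becomes a question for experiment.

Silagadze \cite{Sil} observed that such a world is a natural home for the
Dirac version of the seesaw mechanism \cite{RW}. For one generation he joined
the singlets $\nu_R$ and $\nu'_L$ of the two worlds by a large mass $M$ and
added the electroweak Dirac mass $m$ in each world. He obtained two Dirac
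neutrinos with masses
\begin{equation}
\frac12\left(\sqrt{M^2+4m^2}\pm M\right),
\label{old}
\end{equation}
the light one being made essentially of our $\nu_L$ and the mirror $\nu'_R$.
However, the gauge group also admits Majorana masses for the singlets. They
were left out in \cite{Sil}, which amounts to assuming a conserved lepton
number.

The Majorana terms were included by Foot, Lew and Volkas \cite{FLV,FV}. They
found that each neutrino splits into two Majorana states, half ordinary and
half mirror. Maximal oscillations into the mirror world have since been
regarded as an automatic consequence of unbroken parity \cite{FV,Foot}.

This conclusion is troublesome. Gravity is expected to contribute about
$v^2/M_{Pl}\simeq 2.5\times10^{-6}$~eV, with $v=174$~GeV, to any neutrino
mass term that is not forbidden \cite{ABS,BNV}. The second mass eigenstate
would then be split by $\delta m_2^2\sim10^{-7}$~eV$^2$. Solar neutrinos
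allow only $\delta m^2_{2}<1.7\times10^{-11}$~eV$^2$ for a maximally mixed
pair \cite{AFH}, and for the first eigenstate the limits have reached
$10^{-12}$~eV$^2$ and below \cite{solar}. The known remedies are to suppress
or arrange the dangerous couplings \cite{BNV}, to break mirror parity
\cite{BM}, or to keep some lepton number exact \cite{HR,EFGT}.

Can mirror parity protect the Dirac neutrino by itself? We show in this
article that it can, provided $({\bf MP})^2=+1$. The mechanism of \cite{Sil}
then works for three generations with arbitrary complex couplings, Majorana
terms included, and the splitting is {\bf exactly} zero in the full quantum
theory. Maximal mixing turns out to be a consequence of the other sign. We
also give a gauge model in which the vacuum selects the required sign, bound
the leakage of neutrinos into the mirror world uniformly in distance, and
derive selection rules by which the two signs can be told apart.

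Let the gauge group be $G\times G$, where $G=SU(3)\times SU(2)\times U(1)$,
with three families and one Higgs doublet in each world. We add $s$ singlets
$\nu_R$ and their $s$ partners $\nu'_L$. Our basic assumption is that
{\bf MP} is a symmetry of all interactions and of the vacuum. Collect the
neutral fermions in two columns of length $N=3+s$,
$$
\psi_L=\begin{pmatrix}\nu_L\\ \nu'_L\end{pmatrix},\qquad
\psi_R=\begin{pmatrix}\nu'_R\\ \nu_R\end{pmatrix}.
$$
The operator $({\bf MP})^2$ is an unbroken internal symmetry. If no lepton
number is imposed, the only such symmetries available to the neutrinos are the
identity and the fermion parity $(-1)^F$. Hence we may write
\begin{equation}
{\bf MP}:\quad \psi_{L,R}(t,{\bf x})\to\eta\,\gamma^0\psi_{R,L}(t,-{\bf x}),
\qquad \eta=1\ \ \mbox{or}\ \ \eta=i ,
\label{MP}
\end{equation}
and likewise for the charged fermions. We call these the real and the
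imaginary mirror parity.

Neither choice requires more structure than the other. Up to a rephasing of
fields, they differ by a reversal of the sign of all mirror fermions. As long
as no fermion can pass between the worlds, this reversal is itself a symmetry
and both parities hold together. The model of \cite{Sil} also respects both,
because of its lepton number. In the general case only one can survive.

To see this, write the general mass term as
$$
-L_m=\frac12\,\overline{n^c}\,{\cal M}\,n+{\rm h.c.},\qquad
n=\begin{pmatrix}\psi_L\\ (\psi_R)^c\end{pmatrix},\qquad
{\cal M}^T={\cal M}.
$$
Since $(\gamma^0\psi)^c=-\gamma^0\psi^c$, the transformation (\ref{MP}) gives
$$
\bar\psi_{Ri}\psi_{Lj}\to\bar\psi_{Li}\psi_{Rj},\qquad
\overline{(\psi_{Li})^c}\,\psi_{Lj}\to
-\eta^2\,\overline{(\psi_{Ri})^c}\,\psi_{Rj}.
$$
So $L_m$ is invariant if and only if
\begin{equation}
{\cal M}=\begin{pmatrix} a & b\\ b^* & -\eta^2a^*\end{pmatrix},\qquad
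a^T=a,\qquad b^\dagger=b .
\label{mass}
\end{equation}
The matrix $b$ holds the Dirac terms and $a$ holds the Majorana terms.

For $\eta=i$ this is the matrix of \cite{FV}. (The transformation law is
printed there with $\gamma^0$, but the mass matrix is the one invariant under
$i\gamma^0$.) If $a$ is small and $b$ is diagonal, the $k$-th pair has the
masses $m_k\pm|a_{kk}|$ to first order, so that
\begin{equation}
\delta m_k^2=4m_k|a_{kk}| \qquad (\eta=i).
\label{split}
\end{equation}
The same holds with $a$ and $b$ interchanged. With
$m_2\geq8.6\times10^{-3}$~eV, the solar limit quoted above requires
$|a_{22}|<5\times10^{-10}$~eV, five thousand times less than $v^2/M_{Pl}$.

From now on we take $\eta=1$. The parity and the condition (\ref{mass}) then
read
\begin{equation}
n\to\gamma^0J\,n^c,\qquad J{\cal M}J={\cal M}^*,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\label{J}
\end{equation}
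To diagonalize ${\cal M}$, define two antilinear maps of ${\mathbb C}^{2N}$,
$$
Kz=Jz^*,\qquad Qz=({\cal M}z)^* .
$$
The map $K$ preserves the norm. From (\ref{J}) and the symmetry of ${\cal M}$
we have
\begin{equation}
K^2=-1,\qquad KQ=-QK,\qquad x^\dagger Kz=-z^\dagger Kx,\qquad
x^\dagger Qz=z^\dagger Qx .
\label{KQ}
\end{equation}
By the last relation, $Q$ is a symmetric real-linear operator for the scalar
product ${\rm Re}\,x^\dagger z$. It therefore has a unit eigenvector,
$Qz=m_1z$. We may take $m_1\geq0$, since $z\to iz$ reverses the sign of the
eigenvalue. By (\ref{KQ}), the vector $Kz$ is orthogonal to $z$ and has the
eigenvalue $-m_1$. The orthonormal vectors
$$
w_1=\frac{z+Kz}{\sqrt2},\qquad w_1'=\frac{z-Kz}{\sqrt2}=-Kw_1
$$
thus obey $Qw_1=m_1w_1'$ and $Qw_1'=m_1w_1$. Their complex span is invariant
under $K$ and $Q$. By the last two relations in (\ref{KQ}) so is its
orthogonal complement, where we repeat the construction. After $N$ steps we
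have a unitary matrix $W=(w_1,\dots,w_N,w_1',\dots,w_N')$ with
\begin{equation}
W=\begin{pmatrix}X&-Y^*\\ Y&X^*\end{pmatrix},\qquad
W^T{\cal M}W=\begin{pmatrix}0&D\\ D&0\end{pmatrix},\qquad
D={\rm diag}(m_k).
\label{W}
\end{equation}
Put $n=W\tilde n$. Because $JW^*=WJ$, the new fields transform under {\bf MP}
just as the old ones, and
\begin{equation}
-L_m=\sum_{k=1}^N m_k\,\bar{\tilde\psi}_k\tilde\psi_k,\qquad
\psi_L=X\tilde\psi_L-Y^*(\tilde\psi_R)^c .
\label{Dirac}
\end{equation}
Thus all the neutrinos are Dirac particles. We have assumed neither that $a$
is small nor that it is aligned with $b$ in flavor space.

The seesaw survives as well. Reorder the fields so that the six doublet
neutrinos come first. At the renormalizable level
$$
{\cal M}=\begin{pmatrix}0&{\sf m}\\ {\sf m}^T&{\sf M}\end{pmatrix},
$$
where ${\sf m}$ is of electroweak origin and ${\sf M}$ is the $2s\times2s$
mass matrix of the singlets. Let the smallest singular value $M_0$ of
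${\sf M}$ exceed the operator norm $\|{\sf m}\|$. Replacing the zero block by
${\sf m}{\sf M}^{-1}{\sf m}^T$ gives a matrix of rank $2s$, so six singular
values of ${\cal M}$ are at most $\|{\sf m}\|^2/M_0$. On vectors with singlet
components only we have $|{\cal M}z|\geq M_0|z|$, so the other $2s$ are at
least $M_0$. Together with (\ref{Dirac}), this leaves exactly three ultralight
and $s$ superheavy Dirac neutrinos:
\begin{equation}
m_{1,2,3}\leq\frac{\|{\sf m}\|^2}{M_0},\qquad m_{4},\dots,m_{N}\geq M_0 .
\label{seesaw}
\end{equation}

For one generation with $s=1$ the masses can be found in closed form. The
general couplings are
$$
a=\begin{pmatrix}0&m'\\ m'&\mu\end{pmatrix},\qquad
b=\begin{pmatrix}0&m\\ m^*&M\end{pmatrix}.
$$
Set $\hat m^2=|m|^2+|m'|^2$ and $\hat M^2=M^2+|\mu|^2$. Each mass $m_\pm$
occurs twice, so the trace and the determinant of ${\cal M}^\dagger{\cal M}$
give $m_+^2+m_-^2=\hat M^2+2\hat m^2$ and $m_+m_-=\hat m^2$. Hence
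\begin{equation}
m_\pm=\frac12\left(\sqrt{\hat M^2+4\hat m^2}\pm\hat M\right).
\label{new}
\end{equation}
The omitted terms, however large, only change the meaning of the two
parameters in (\ref{old}).

So far we have worked at tree level. The weak current contains both
$\tilde\psi$ and $\tilde\psi^c$, by (\ref{Dirac}), and so it violates the
phase symmetry of the mass term. In such a situation loops normally split a
Dirac neutrino \cite{Wolf}. Here they cannot, as the following argument shows
without any use of perturbation theory.

We need the {\bf CPT} theorem in its standard form \cite{SW}. There is an
antiunitary symmetry $\Theta$ which fixes the vacuum and commutes with
rotations. It takes a tensor field of rank $r$ to $(-1)^r$ times its Hermitian
conjugate at $-x$. On spinors, in the chiral representation with real
$\gamma^0$ and $\gamma^5$, it acts as
$\Theta\psi(x)\Theta^{-1}=i\gamma^5\psi^\dagger(-x)$, where the dagger applies
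to each component. Applying this twice, and using
$\gamma^0\gamma^5=-\gamma^5\gamma^0$ together with (\ref{MP}), we get
$$
\Theta^2=(-1)^F,\qquad \Theta\,{\bf MP}=(-1)^F\,{\bf MP}\,\Theta .
$$
It follows that $(\Theta\,{\bf MP})^2=({\bf MP})^2=1$. Let ${\bf R}$ be the
rotation by $\pi$ about the $y$ axis, and define
\begin{equation}
{\bf K}={\bf R}\,\Theta\,{\bf MP},\qquad {\bf K}^2={\bf R}^2=(-1)^F .
\label{bigK}
\end{equation}
This antiunitary operator commutes with the exact Hamiltonian ${\bf H}$ and
with the $z$ components of momentum and angular momentum. It turns a particle
at rest, or moving along $z$, into its mirror antiparticle with the same
momentum and spin projection. For any two fermionic states $\alpha$ and
$\beta$, antiunitarity gives
\begin{equation}
\langle{\bf K}\beta|e^{-i{\bf H}t}|\alpha\rangle=
\langle{\bf K}e^{-i{\bf H}t}\alpha|{\bf K}^2\beta\rangle=
-\langle{\bf K}\alpha|e^{-i{\bf H}t}|\beta\rangle .
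\label{anti}
\end{equation}

For $\beta=\alpha$ and $t=0$ this says that ${\bf K}\alpha$ is orthogonal to
$\alpha$. Every fermion level of given momentum and helicity is therefore
doubled, as in Kramers' theorem \cite{Kramers}. On fermionic states ${\bf K}$
anticommutes with {\bf MP}. The two members of a pair can thus be chosen with
mirror parities $+1$ and $-1$, and then each is the antiparticle of the other.
It is this conserved sign that distinguishes the neutrino from the
antineutrino.

The doubling extends to unstable neutrinos. The Laplace transform of
(\ref{anti}) is an antisymmetric matrix in $\alpha,\beta$, and so is its
analytic continuation. The residue at any resonance pole therefore has even
rank. Thus
\begin{equation}
\delta m_k^2=0 \qquad (\eta=1)
\label{zero}
\end{equation}
holds exactly, in place of (\ref{split}). Only a violation of {\bf MP} or of
{\bf CPT} could change it.

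Why should nature prefer the real parity? The choice need not be made by hand.
Suppose that $B-L$ is gauged in each world, as it would be in
$SO(10)\times SO(10)$, and take $s=3$. Introduce three $G\times G$ singlet
scalars with the following charges under $(B-L,\,B'-L')$:
$$
\varphi\sim(-1,1),\qquad \chi\sim(2,0),\qquad \chi'\sim(0,2).
$$
The first plays the part of the scalar of \cite{Sil}. The other two are the
usual sources of Majorana masses. Let {\bf MP} act by (\ref{MP}) with
$\eta=1$, together with $\varphi\to\varphi^*$, $\chi\leftrightarrow\chi'$ and
the exchange of the Higgs doublets $\Phi\leftrightarrow\Phi'$. The invariant
couplings of the singlets are
$$
\varphi\,\bar\nu_R\,y_1\nu'_L+\frac12\,\chi\,\overline{(\nu_R)^c}\,y_2\nu_R
-\frac12\,\chi'\,\overline{(\nu'_L)^c}\,y_2\nu'_L+{\rm h.c.},
$$
with $y_1$ Hermitian and $y_2$ symmetric. There is one gauge-invariant phase,
$\vartheta=\arg(\chi\chi'^*\varphi^2)$, and {\bf MP} reverses it. Consider the
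invariant potential
\begin{eqnarray}
U&=&\lambda_1\left[(|\Phi|^2-v^2)^2+(|\Phi'|^2-v^2)^2\right]
+\lambda_2\left[(|\chi|^2-v_\chi^2)^2+(|\chi'|^2-v_\chi^2)^2\right]
\nonumber\\
&&+\,\lambda_3(|\varphi|^2-v_\varphi^2)^2
+\lambda_4\,|\chi\varphi-\sigma\chi'\varphi^*|^2 ,
\label{pot}
\end{eqnarray}
where all $\lambda_i>0$. Here $\sigma=\pm1$ fixes the sign of the coupling
$\chi\chi'^*\varphi^2+{\rm h.c.}$ The potential is a sum of squares and
vanishes on a single gauge orbit, represented by
$$
|\Phi|=|\Phi'|=v,\qquad \varphi=v_\varphi,\qquad \chi=v_\chi,\qquad
\chi'=\sigma v_\chi .
$$
For $\sigma=+1$ this vacuum preserves the real parity. For $\sigma=-1$ it
preserves the product of {\bf MP} with the gauge transformation
$\exp[-\frac{i\pi}{2}(B-L+B'-L')]$, which acts on the leptons as the imaginary
parity.

The special form of (\ref{pot}) is not essential. As a function of the five
moduli and $\vartheta$, the potential has a nondegenerate minimum. After any
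sufficiently small {\bf MP}-invariant perturbation there is exactly one
minimum nearby, by the implicit function theorem. Its mirror image is also a
nearby minimum, so the two coincide. For $\sigma=+1$ this forces
$|\Phi|=|\Phi'|$, $|\chi|=|\chi'|$ and $\vartheta=0$. The real parity is
therefore unbroken on an open set of couplings. (The smallness of $v$ needs
the usual tuning.)

No gauged lepton number is left in this vacuum. A transformation with angles
$(\theta,\theta')$ preserves it only if $e^{i\theta}=e^{i\theta'}=\pm1$, and
it then acts on all neutrinos as a common sign. So $B-L$ is broken by two
units, exactly as in the Majorana seesaw, and the neutrinos remain Dirac
particles.

Let us turn to oscillations. After the heavy states are removed, the light
fields $\nu_L$ and $(\nu'_R)^c$ again have a mass matrix of the form
(\ref{mass}). From here on $a$, $b$, $X$, $Y$ and $D$ denote the corresponding
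$3\times3$ matrices. Propagation in vacuum is described by $S=\exp(-iHL/2E)$,
where
\begin{equation}
H={\cal M}^\dagger{\cal M}=\begin{pmatrix}h&c^\dagger\\ c&h^*\end{pmatrix},
\qquad h=a^*a+b^{*2},\qquad c=ba-ab^*=-c^T .
\label{H}
\end{equation}
From $JH^T=HJ$ we get $JS^T=SJ$, so $SJ$ is antisymmetric. Hence the block
$S_{21}$, which leads from our world to the mirror one, is antisymmetric too.
For all $L$ and $E$,
\begin{equation}
P(\nu_\alpha\to\bar\nu'_\alpha)=0,\qquad
P(\nu_\alpha\to\bar\nu'_\beta)=P(\nu_\beta\to\bar\nu'_\alpha).
\label{rule}
\end{equation}
The very transition that is maximal for the imaginary parity is forbidden for
the real one. Let $d_\alpha$ be the total probability that $\nu_\alpha$ has
left our world, which is the deficit seen by a neutral-current detector. By
(\ref{rule}), $d_\mu+d_\tau-d_e=2P(\nu_\mu\to\bar\nu'_\tau)$. The deficits at
equal $L/E$ must therefore be the sides of a triangle:
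\begin{equation}
d_e\leq d_\mu+d_\tau,\qquad d_\mu\leq d_\tau+d_e,\qquad
d_\tau\leq d_e+d_\mu .
\label{triangle}
\end{equation}

Flavor-changing transitions into the mirror world remain, but they do not
build up with distance. Let $Z={\rm diag}(1,-1)$ label the two worlds, and let
$\Delta$ be the smallest nonzero difference between the three $m_k^2$. In an
eigenbasis of $H$,
$$
[S,Z]_{jk}=\left(e^{-im_j^2L/2E}-e^{-im_k^2L/2E}\right)Z_{jk},\qquad
[H,Z]_{jk}=(m_j^2-m_k^2)Z_{jk}.
$$
The first expression vanishes inside each degenerate pair, so
$|[S,Z]_{jk}|\leq(2/\Delta)\,|[H,Z]_{jk}|$ for all $j,k$. Sum the squares of
both sides. By unitarity $S_{12}$ and $S_{21}$ contribute equally, and we
obtain
${\rm Tr}\,S_{21}^\dagger S_{21}\leq(4/\Delta^2)\,{\rm Tr}\,c^\dagger c$.
An antisymmetric $3\times3$ matrix has two equal singular values and one zero,
so each trace is twice the squared operator norm. For any initial flavor, any
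energy and any distance in vacuum, we conclude that
\begin{equation}
P(\nu\to{\rm mirror})\leq\frac{4\|c\|^2}{\Delta^2}
\leq\left(\frac{4\,\|a\|\,\|b\|}{\Delta}\right)^2 .
\label{bound}
\end{equation}

Here $\Delta\simeq7.5\times10^{-5}$~eV$^2$ is the solar mass difference. Take
the Dirac seesaw with $\|b\|=0.05$~eV, and add gravitational Majorana masses
of arbitrary flavor structure with $\|a\|=v^2/M_{Pl}$. Then (\ref{bound})
gives $P<5\times10^{-5}$, even over cosmological distances. With the imaginary
parity, terms of the same size generically lead to an average loss of one half.
The loss stays below one percent up to $\|a\|\simeq3.7\times10^{-5}$~eV, nearly
five orders of magnitude above the limit that followed from (\ref{split}).
Since (\ref{bound}) is symmetric in $a$ and $b$, it equally covers two Majorana
seesaws that communicate through gravity, which is the setting of \cite{BNV}.

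Ordinary matter is not mirror symmetric and does lift the degeneracy. One
might fear a large conversion at the edge of the Sun, where the two levels of
a pair merge again. We check this to first order in $c$. In matter the upper
block of (\ref{H}) becomes $h+A(x)$, where $A$ is $2E$ times the usual
potential. Let $\nu$ and $\nu'$ be the ordinary and mirror amplitudes, and let
$T(x)$ solve $h^*T-T(h+A)=c$. Then $\xi=\nu'+T\nu$ obeys
$$
2iE\,\frac{d\xi}{dx}=h^*\xi+2iE\,\frac{dT}{dx}\,\nu+Tc^\dagger\nu' .
$$
For $\nu'(0)=0$ the last term is of third order in $c$. As $h^*$ is Hermitian
and $|\nu|\leq1$, we find to first order
\begin{equation}
|\nu'(L)|\leq\|T(0)\|+\|T(L)\|+\int_0^L\left\|\frac{dT}{dx}\right\|dx .
\label{matter}
\end{equation}
The elements of $T$ are those of $c$ divided by the differences between the
eigenvalues of $h^*$ and of $h+A$. Work in the basis where
$h={\rm diag}(h_k)$, in which $c$ is still antisymmetric. The dangerous
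denominators are $-A_{kk}+O(A^2)$. Because $c_{kk}=0$, the corresponding
numerators are also of order $A$, and as the density goes to zero
$$
T_{kk}\to-\sum_{l\neq k}\frac{c_{kl}}{h_k-h_l}\,\frac{A_{lk}}{A_{kk}} .
$$
Here $A_{kk}\propto|V_{ek}|^2N_e-N_n/2$, where $V$ is the lepton mixing matrix
and $N_{e,n}$ are the electron and neutron densities. None of the $A_{kk}$
vanishes in the outer Sun, where $N_n/N_e\simeq0.15$. So $T$ has a finite
limit proportional to $c$, and the merging of the levels causes no resonance.
Level crossings at finite density, which can occur in the solar core at high
energy, in supernovae and in the early universe, are not covered by
(\ref{matter}).

These Dirac neutrinos can mediate neutrinoless double beta decay. The
amplitude is proportional to $a_{ee}$, and (\ref{W}) gives
\begin{equation}
m_{\beta\beta}=|a_{ee}|=2\left|\sum_k m_kX^*_{ek}Y_{ek}\right|
\leq\sum_k m_k\left(|X_{ek}|^2+|Y_{ek}|^2\right).
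\label{bb}
\end{equation}
The effect need not be small. For any unitary $V$ and any angle $\omega$,
consider the aligned couplings
$$
a=\sin\omega\;V^*DV^\dagger,\qquad b=\cos\omega\;V^*DV^T .
$$
Substitution in (\ref{H}) gives $c=0$ and $h=VD^2V^\dagger$. All oscillation
probabilities, in vacuum and in matter, are then the standard three-flavor
ones. At the same time
$m_{\beta\beta}=|\sin\omega|\,|\sum_km_kV_{ek}^2|$ takes every value from zero
to the full Majorana one, the latter being reached when the worlds decouple.
This agrees with the theorem of Schechter and Valle \cite{SV}, because a
Majorana mass term for $\nu_e$ is present. What fails is the further inference
that the neutrino must be a nondegenerate, self-conjugate particle.

The selection rule is not confined to leptons. Setting $\beta=\alpha$ in
(\ref{anti}) shows that no fermion can oscillate in vacuum into its own mirror
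antiparticle. For a neutron at rest a spin flip is excluded by angular
momentum conservation, so the $n$--$\bar n'$ mass mixing vanishes identically.
The $n$--$n'$ mixing of \cite{BB} and the $n$--$\bar n$ mixing remain allowed.
The fast conversion of neutrons into antineutrons proposed in \cite{Ber} needs
both the $n$--$n'$ and the $n$--$\bar n'$ mass terms, and is therefore absent.
Evidence for an $n$--$\bar n'$ mass term, or for any pseudo-Dirac splitting of
a neutrino, would rule out an unbroken real parity.

Some questions are left open. The parity removes the splittings, but it does
not make $c$ small. If $a$ and $b$ are comparable and unaligned, mirror
neutrinos appear with large amplitude at the solar and atmospheric
frequencies, contrary to observation. One of the two matrices should therefore
dominate, as happens for $v_\chi\ll v_\varphi$ or $v_\chi\gg v_\varphi$, unless
they are aligned. We have made no global fit to find how much dominance is
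needed. Nor have we studied cosmology, which as usual requires the mirror
world to be colder than ours.

In conclusion, the mirror world can account both for the small mass of the
neutrino and for its Dirac nature. If the mirror parity is real, the general
seesaw gives three ultralight Dirac neutrinos without any lepton number, and
no interaction that respects the parity can split them.

Several ingredients of this work have appeared before. The two signs of the
squared parity go back to \cite{Racah}; their bearing on double beta decay and
on $n$--$\bar n$ oscillations was discussed in \cite{Pin} and \cite{BV}. The
doubling (\ref{bigK})--(\ref{anti}) is of the kind classified by Wigner
\cite{Wigner}, and antisymmetric amplitudes are familiar from electron
transport \cite{Bard}. Degeneracies from quaternionic mass matrices and from
an order-four {\bf CP} acting on singlet neutrinos were noted in
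\cite{Lim,Ivanov}. Zero splitting in the presence of lepton number violation
was considered, as a special choice of parameters, in \cite{Wolf,AFH}.

Two papers come closest. Berezinsky, Narayan and Vissani \cite{BNV} remarked
that the mirror splitting is small if a certain phase happens to lie near
$\pi/2$. The real parity fixes all such phases at that value. Dyatlov
\cite{Dyatlov}, in a model with heavy mirror fermions sharing our weak
interactions, noticed that opposite Majorana masses go with $P=\gamma^0$ and
give a Dirac state of mass $\sqrt{M^2+\mu^2}$. In his model parity is broken,
the equality of the two Majorana masses in magnitude is an outside condition,
and the Dirac and Majorana matrices are required to be diagonal in the same
basis. To our knowledge, it has not been shown before that an unbroken mirror
parity protects the general seesaw exactly, that the vacuum can select this
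parity, or that it implies (\ref{rule})--(\ref{bound}).

\section*{Acknowledgments}
This work owes its starting point, the mirror Dirac seesaw, to the article of
Z.~K.~Silagadze \cite{Sil}.

\end{document}
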